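\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cC}{\mathcal C}

\title[Symmetry for the Capillary $L_p$ Dual Minkowski Flow]{Symmetry and Uniqueness for the Capillary $L_p$ Dual Minkowski Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq2$ and $\theta\in(0,\pi/2)$. We prove that, for $p\geq-n$ and $q\leq n+1$, every even solution of the capillary $L_p$ dual Minkowski problem in $\overline{\bbR^{n+1}_+}$ with rotationally symmetric data is rotationally symmetric. No monotonicity or smallness of the data is assumed, and the exponent $-n$ is sharp. For constant data we obtain uniqueness in this whole range, and the normalized flow converges to the unique solution from every even initial hypersurface. If in addition $q>0$ and $p\geq-q$, spherical caps are the only even solutions for their own data.
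\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

A Minkowski-type problem asks whether a convex body with given curvature data exists, and whether the data determine it. For the associated flows, the second question amounts to identifying the limit shape. Mei, Wang and Weng \cite{MWW25a} began the study of such problems for capillary hypersurfaces, which meet a hyperplane at a fixed angle $\theta$. This paper concerns the capillary form of the $L_p$ dual Minkowski problem of \cite{HLYZ16,LYZ18}. Given a smooth positive function $f$ on the spherical cap $\cC_\theta$, it reads
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\det(\nabla^2h+hI)&=\eta fh^{p-1}(h^2+|\nabla h|^2)^{\frac{n+1-q}2}&&\text{in }\cC_\theta,\\
\nabla_\mu h&=\cot\theta\,h&&\text{on }\partial\cC_\theta,
\end{aligned}\right.
\end{equation}
where $\mu$ is the outward conormal. By a \emph{solution} we mean a smooth $h>0$ with $\nabla^2h+hI>0$ that satisfies \eqref{eq:main} for some constant $\eta>0$. Dilates of solutions are thus solutions. A function on $\cC_\theta$ is \emph{even} if it is invariant under $(\xi',\xi_{n+1})\mapsto(-\xi',\xi_{n+1})$, and \emph{rotationally symmetric} if it depends only on the distance $s\in[0,\theta]$ from the pole.

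Much is known about existence at acute angles. For $q=n+1$ and $p>-n-1$, see Hu--Ivaki \cite{HI25} and Hu--Hu--Ivaki \cite{HHI25}. For $p>q$, where the maximum principle also gives uniqueness, see Gao \cite{G26a} and Hu--Hu--Yang \cite{HHY26a}. More recently, Hu, Hu and Yang \cite{HHY26b} introduced the normalized flow
\begin{equation}\label{eq:flow}
\partial_\tau h=h-\eta(\tau)\frac{f\rho^{n+1-q}h^p}{\det(\nabla^2h+hI)}\ \text{ in }\cC_\theta,
\qquad \nabla_\mu h=\cot\theta\,h\ \text{ on }\partial\cC_\theta,
\end{equation}
a capillary analogue of the flows in \cite{CHZ19,LSW20}. Here $\rho^2=h^2+|\nabla h|^2$ and
\[
\eta(\tau)=\frac{Q_q[h]}{\int_{\cC_\theta}fh^p\,d\xi},\qquad
Q_q[h]=\int_{\cC_\theta}\rho^{q-n-1}h\det(\nabla^2h+hI)\,d\xi .
\]
For even data and $pq\geq0$ they proved long-time existence and convergence along a sequence of times. When $p<q$ their theorem does not identify the limit, even for $f\equiv1$.

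For $p<q$ there are two established routes to uniqueness. The first is through Brunn--Minkowski inequalities, applied to the body reflected in the hyperplane. The inequality of Sadovsky and Zhang \cite{SZ25} covers $p>1$ and $0<q\leq n+1$. The logarithmic Brunn--Minkowski inequality \cite{OAI26,LSX26} covers $p\geq0$ and $q=n+1$. The $L_p$ Brunn--Minkowski inequality fails for $p<0$, and for closed bodies with $p=0$ uniqueness fails when $q>n+1$ \cite{XY26}. The second route uses the rotational invariance of closed problems with \emph{constant} data, and reaches $p=-n-1$; see Brendle--Choi--Daskalopoulos \cite{BCD17}, Saroglou \cite{Sar22} and Ivaki--Milman \cite{IM23}. A capillary problem is invariant at most under horizontal rotations, and the data of the cap itself are not constant. Mei, Wang and Weng \cite{MWW25b} conjectured that the cap is the only solution for these data when $(p,q)=(0,n+1)$.

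Our main result shows that horizontal invariance is enough, whatever the dependence of $f$ on $s$, and determines how negative $p$ may be.

\begin{thm}\label{thm:sym}
Let $n\geq2$ and $\theta\in(0,\frac\pi2)$.
\begin{enumerate}
\item[(i)] Let $p\geq-n$ and $q\leq n+1$, and let $f$ be smooth, positive and rotationally symmetric. Then every even solution of \eqref{eq:main} is rotationally symmetric.
\item[(ii)] Let $-n-1\leq p<-n$ and $q=n+1$. Then there is a smooth, positive, rotationally symmetric $f$ for which \eqref{eq:main} has an even solution that is not rotationally symmetric.
\end{enumerate}
\end{thm}

Part (i) is a case of Theorem~\ref{thm:general}, a result of Gidas--Ni--Nirenberg type \cite{GNN79} that allows arbitrary dependence on the height and on the slope. It also applies to Orlicz equations of the kind studied in \cite{G26b}. Write $\ell=1-\cos\theta\cos s$ for the support function of $\cC_\theta$.

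\begin{thm}\label{thm:unique}
In the setting of Theorem~\ref{thm:sym}\textup{(i)}, problem \eqref{eq:main} has exactly one even solution up to dilation in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is constant or, more generally, $\log f$ is a concave function of $\log\tan s$;
\item[(b)] $p\geq0$ and $q>0$;
\item[(c)] $f=\ell^{1-p}|\xi|^{q-n-1}$, $q>0$ and $p\geq-q$. In this case the solution is $\ell$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:flow}
In the setting of Theorem~\ref{thm:sym}\textup{(i)}, let $h_0$ be the support function of an even, smooth, strictly convex capillary hypersurface. Then the flow \eqref{eq:flow} starting from $h_0$ exists for all time. It is precompact in $C^\infty$ as $\tau\to\infty$, and all its limit points are rotationally symmetric solutions of \eqref{eq:main}. In the cases of Theorem~\ref{thm:unique}, the whole flow converges smoothly to a dilate of the unique even solution.
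\end{thm}

In case (c) we obtain a sharp inequality. For every even strictly convex capillary hypersurface, $0<q\leq n+1$ and $0\neq p\geq-\min\{n,q\}$,
\begin{equation}\label{eq:ineq}
\left(\frac1{Q_q[\ell]}\int_{\cC_\theta}\Big(\frac h\ell\Big)^p\ell\,|\xi|^{q-n-1}d\xi\right)^{1/p}
\geq\left(\frac{Q_q[h]}{Q_q[\ell]}\right)^{1/q},
\end{equation}
with equality only for spherical caps.

To prove Theorem~\ref{thm:sym}(i) we test the equation with the velocity of a Steiner symmetrization. This idea is due to Saroglou \cite{Sar22}; see also \cite{Gh26}. It rests on the monotonicity of polar volumes found by Meyer and Pajor \cite{MP90} and developed in \cite{CG06,MR06}; for weighted versions see \cite{CKLR24}. Applied in $\bbR^{n+1}$, the method needs a monotonicity condition on $f$, which the data of the cap violate in general. The new observation is that, on each circle of latitude, $h$ is a multiple of the support function of an $n$-dimensional body that is a union of balls. The Steiner velocities of this body and of the hypersurface can be compared pointwise. The required inequality therefore holds \emph{on each latitude separately}, and the profile of $f$ plays no role. This also explains the threshold: $-n$ is the Blaschke--Santal\'o exponent of the supporting hyperplane.

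The results have the following limits. Solutions are assumed even, so we do not settle the conjecture of \cite{MWW25b}, which has no such assumption. Obtuse angles and $q>n+1$ are not treated, and sharpness is proved for $q=n+1$ only. For $p\geq0$, Theorem~\ref{thm:unique} overlaps with the consequences of \cite{SZ25,OAI26,LSX26} noted above; our proofs do not use those works.

Section~\ref{Sec2} fixes notation. Section~\ref{Sec3} contains the inequalities for Steiner symmetrization, and Theorem~\ref{thm:sym} is proved in Section~\ref{Sec4}. Rotationally symmetric solutions are compared in Section~\ref{Sec5}. The proofs of Theorems~\ref{thm:unique} and~\ref{thm:flow} are completed in Section~\ref{Sec6}.

\section{Preliminaries}\label{Sec2}

The following facts can be found in \cite[Section~2]{HHY26b}. Points of $\bbR^{n+1}$ are written $X=(x,z)\in\bbR^n\times\bbR$. The cap $\cC_\theta$ consists of the points $\xi=\nu-(0,\cos\theta)$, where
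\[
\nu=(\sin s\,\omega,\cos s),\qquad s\in[0,\theta],\quad\omega\in\bbS^{n-1},
\qquad d\xi=\sin^{n-1}s\,ds\,d\omega .
\]
Let $h>0$ be smooth, with $b=\nabla^2h+hI>0$, and let $h$ satisfy the boundary condition in \eqref{eq:main}. We call such a function \emph{admissible}. The map $X=\nabla h+h\nu$ parametrizes a strictly convex capillary hypersurface $\Sigma$ by its outer normal $\nu$. Its area element is $dA=\det b\,d\xi$, and $|X|=\rho$. We have $z>0$ for $s<\theta$ and $z=0$ for $s=\theta$. Together with $\{z=0\}$, the hypersurface $\Sigma$ bounds a convex body $\widehat\Sigma$, and
\begin{equation}\label{eq:support}
h(s,\omega)=\max_{(x,z)\in\widehat\Sigma}\,(\sin s\;x\cdot\omega+z\cos s).
\end{equation}
The function $h$ is even if and only if $\widehat\Sigma$ is invariant under $(x,z)\mapsto(-x,z)$.

If $h=h(s)$, then $X=(r\omega,z)$ with $r=h\sin s+h'\cos s$ and $z=h\cos s-h'\sin s$. Setting $b_1=h''+h$, we have
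\begin{equation}\label{eq:radial}
h=r\sin s+z\cos s,\quad r'=b_1\cos s,\quad z'=-b_1\sin s,\quad
\det b=b_1\Big(\frac r{\sin s}\Big)^{n-1},
\end{equation}
and the boundary condition is $z(\theta)=0$.

Fix a unit vector $v\in\bbR^n\subset\bbR^{n+1}$, and let $\sigma$ be the reflection in $v^\perp$. For a convex body $D$ in $\bbR^n$ or $\bbR^{n+1}$ and $y\in D$, let $m_D(y)$ be the $v$-coordinate of the midpoint of the chord $D\cap(y+\bbR v)$. This is a bounded Borel function. We abbreviate $m=m_{\widehat\Sigma}$.

Let $P$ be the interior of the projection of $\widehat\Sigma$ to $v^\perp\subset\bbR^{n+1}$. The part of $\Sigma$ on which $z>0$ and $\nu\cdot v\neq0$ consists of two graphs
\begin{equation}\label{eq:graphs}
X_\pm(y)=y+\big(m(y)\pm l(y)\big)v,\qquad y\in P.
\end{equation}
Here $m$, regarded as a function on $P$, and $l>0$ are smooth. The outer normal at $X_\pm$ is a positive multiple of $\pm\big(v-\nabla(m\pm l)\big)$.

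\section{Monotone Quantities}\label{Sec3}

The first lemma is an infinitesimal weighted Blaschke--Santal\'o inequality. Its proof is the slicing argument of Meyer and Pajor.

\begin{lemma}\label{lem:MP}
Let $D\subset\bbR^n$ be an origin-symmetric convex body with support function $h_D$. Let $Y:\bbS^{n-1}\to D$ be continuous, with $Y(\omega)\cdot\omega=h_D(\omega)$. Let $\psi>0$ be continuous on $(0,\infty)$, with $u^{n+1}\psi(u)$ non-decreasing. Then
\[
\int_{\bbS^{n-1}}m_D(Y(\omega))\,(\omega\cdot v)\,\psi(h_D(\omega))\,d\omega\geq0 .
\]
\end{lemma}

\begin{proof}
For small $t>0$ and $a\in\bbR^n$, put $h_t(a)=\sup_{y\in D}a\cdot(y-t\,m_D(y)v)$. On $\bbS^{n-1}$ we have $h_t\to h_D$ uniformly as $t\to0$, and
\begin{equation}\label{eq:lower}
h_t(\omega)\geq h_D(\omega)-t\,m_D(Y(\omega))\,\omega\cdot v .
\end{equation}
Fix $R>0$ and $\lambda\in\bbR$, and consider the slices
\[
A_t=\{a\in v^\perp\cap\bbR^n:\ h_t(a+\lambda v)\leq1,\ |a|^2+\lambda^2\leq R^2\},
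\]
where $A_0$ is defined using $h_D$. Let $a,a'\in A_0$ and $y\in D$. Let $\bar y$ be the reflection of $y$ in the midpoint of its chord. Since $y$ and $-\bar y$ belong to $D$,
\[
a\cdot y+\lambda\,y\cdot v\leq1,\qquad -a'\cdot y+\lambda\big(y\cdot v-2m_D(y)\big)\leq1 .
\]
Averaging with weights $1-\frac t2$ and $\frac t2$ gives $(1-\frac t2)A_0+\frac t2(-A_0)\subset A_t$. By the Brunn--Minkowski inequality, $|A_t|\geq|A_0|$. Integrating in $\lambda$ and passing to polar coordinates, we obtain
\begin{equation}\label{eq:min}
\int_{\bbS^{n-1}}\min\{h_t^{-n},R^n\}\,d\omega\geq\int_{\bbS^{n-1}}\min\{h_D^{-n},R^n\}\,d\omega
\qquad\text{for all }R>0 .
\end{equation}

Let $\Psi'=\psi$, and write $\Psi(u)=-\Gamma(u^{-n})$. Then $\Gamma'(u^{-n})=u^{n+1}\psi(u)/n$, so $\Gamma$ is increasing and concave. On a compact subinterval of $(0,\infty)$ it is therefore a constant plus a positive mixture of the functions $\min\{\cdot,R^n\}$. Hence \eqref{eq:min} yields $\int\Psi(h_t)\leq\int\Psi(h_D)$. Since $\Psi$ is increasing, \eqref{eq:lower} gives
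\[
\int_{\bbS^{n-1}}\Psi\big(h_D-t\,m_D(Y)\,\omega\cdot v\big)\,d\omega\leq\int_{\bbS^{n-1}}\Psi(h_D)\,d\omega .
\]
The lemma follows by differentiating at $t=0$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:latitude}
Let $h$ be even and admissible, let $0<s<\theta$, and let $\psi$ be as in Lemma~\ref{lem:MP}. Then
\begin{equation}\label{eq:latitude}
\int_{\bbS^{n-1}}m(X(s,\omega))\,(\omega\cdot v)\,\psi(h(s,\omega))\,d\omega\geq0 .
\end{equation}
If equality holds, then for almost every $\omega$ the gradient $\nabla m$ vanishes at the projection of $X(s,\omega)$ to $P$.
\end{lemma}

\begin{proof}
Let $B$ be the closed unit ball of $\bbR^n$, and define
\[
D=\bigcup_{(x,z)\in\widehat\Sigma}(x+z\cot s\,B)\subset\bbR^n .
\]
The radius $z\cot s$ is non-negative and linear in $(x,z)$, so $D$ is a convex body. It is origin-symmetric because $h$ is even. By \eqref{eq:support}, $h_D=h(s,\cdot)/\sin s$. If $X(s,\omega)=(x,z)$, then the point
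\[
Y(\omega)=x+z\cot s\;\omega\in D
\]
satisfies $Y(\omega)\cdot\omega=h_D(\omega)$.

Suppose $\omega\cdot v\neq0$. Let $X^*=(x^*,z)$ be the other endpoint of the chord of $\widehat\Sigma$ through $X=X(s,\omega)$ in the direction $v$, and set
\[
Y^*=x^*+z\cot s\;\sigma\omega\in D .
\]
The segment $[Y,Y^*]$ is parallel to $v$, and its midpoint has $v$-coordinate $m(X)$. If $\omega\cdot v>0$, then $Y$ is the upper endpoint of its chord in $D$. That chord contains $Y^*$, so $m_D(Y)\leq m(X)$. If $\omega\cdot v<0$, the inequality is reversed. Thus
\begin{equation}\label{eq:compare}
m(X)\,\omega\cdot v\geq m_D(Y)\,\omega\cdot v ,
\end{equation}
with equality only if $Y^*\in\partial D$. Now \eqref{eq:latitude} follows from Lemma~\ref{lem:MP}, applied to $u\mapsto\psi(u\sin s)$.

If equality holds in \eqref{eq:latitude}, then it holds in \eqref{eq:compare} for almost every $\omega$, and so $Y^*\in\partial D$. An outer unit normal of $D$ at $Y^*$ is also an outer normal of the ball $x^*+z\cot s\,B\subset D$. This ball has positive radius, so the normal is $\sigma\omega$. Therefore
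\[
x^*\cdot\sigma\omega+z\cot s=h_D(\sigma\omega)=h(s,\sigma\omega)/\sin s .
\]
By \eqref{eq:support}, the normal of $\Sigma$ at $X^*$ is $\sigma\nu$, the mirror image of the normal at $X$. In terms of \eqref{eq:graphs} this says $-\nabla(m+l)=\nabla(m-l)$, that is, $\nabla m=0$.
\end{proof}

\section{Rotational Symmetry}\label{Sec4}

\begin{thm}\label{thm:general}
Let $F(s,u)$ be positive and continuous on $[0,\theta]\times(0,\infty)$, with $u^{n+1}F(s,u)$ non-decreasing in $u$. Let $G(r,z)$ be positive and continuous on $[0,\infty)^2\setminus\{0\}$, and non-increasing in $r$. If $h$ is even and admissible and
\[
G(|x|,z)\det b=F(s,h)\quad\text{on }\cC_\theta,\qquad (x,z)=\nabla h+h\nu,
\]
then $h$ is rotationally symmetric.
\end{thm}

\begin{proof}
Fix $v$. We compute $\mathcal I=\int_\Sigma m\,(\nu\cdot v)\,G(|x|,z)\,dA$ in two ways. Write $X_\pm=(x_\pm,z)$ in \eqref{eq:graphs}. Since $|x_+|^2-|x_-|^2=4ml$, projection to $P$ gives
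\[
\mathcal I=\int_Pm\,\big[G(|x_+|,z)-G(|x_-|,z)\big]\,dy\leq0 .
\]
On the other hand, by the equation,
\[
\mathcal I=\int_0^\theta\sin^ns\left(\int_{\bbS^{n-1}}m(X(s,\omega))\,(\omega\cdot v)\,F(s,h(s,\omega))\,d\omega\right)ds .
\]
Every inner integral is non-negative by Lemma~\ref{lem:latitude}, so almost all of them vanish. The equality statement then gives $\nabla m=0$ almost everywhere in $P$. Thus the smooth function $m$ is constant on the convex set $P$, and by evenness the constant is zero. Hence $\sigma\widehat\Sigma=\widehat\Sigma$. Since $v\in\bbS^{n-1}$ was arbitrary, $h$ is rotationally symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}\textup{(i)}]
Apply Theorem~\ref{thm:general} with $F=\eta f(s)u^{p-1}$ and $G=(r^2+z^2)^{(q-n-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}\textup{(ii)}]
We deform the cap into a thin flat body and find a bifurcation along the way. Let $\mathcal X$ be the space of $C^{2,1/2}$ functions on $\cC_\theta$ that satisfy the Robin condition and are invariant under $O(1)\times O(n-1)$ acting on $\omega$. Such functions are even.

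At a rotationally symmetric admissible $h$, the linearization of $\log(h^{1-p}\det b)$ is
\[
L\phi=b^{ij}(\phi_{ij}+\phi\,\delta_{ij})+(1-p)\phi/h .
\]
With the Robin condition, $L$ is self-adjoint with respect to $\det b\,d\xi$, and it commutes with horizontal rotations. Up to a factor, there is one invariant spherical harmonic $Y_k(\omega)$ of each even degree $k$, and none of odd degree. Let $\lambda(h)$ be the largest eigenvalue of $L$ on the functions in $\mathcal X$ with mean zero on every latitude. By separation of variables it is simple, and its eigenfunction is $Y_2$ times a function of $s$ that is positive on $(0,\theta]$.

From \eqref{eq:radial} and $\Delta_{\bbS^{n-1}}Y_2=-2nY_2$ we get
\begin{equation}\label{eq:L2}
L\big(g(s)\sin s\,Y_2\big)=\left[\frac{(r^{n-1}\sin^2s\;g')'}{b_1r^{n-1}\sin s}-\frac{(n+1)g}r+\frac{(1-p)g\sin s}h\right]Y_2 .
\end{equation}
The Robin condition becomes the natural condition $g'(\theta)=0$.

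\emph{Step 1: $\lambda(\ell)<0$.} For $h=\ell$ we have $r=\sin s$ and $b_1=1$. Take $g=\sin s/\ell$, so that $g'=(\cos s-\cos\theta)/\ell^2$. The bracket in \eqref{eq:L2} equals
\[
-\frac{\sin^2s}{\ell^2}\left(n+1+p+\frac{2\cos\theta\,(\cos s-\cos\theta)}\ell\right),
\]
which is negative on $(0,\theta)$. Pairing with the eigenfunction gives $\lambda(\ell)<0$.

\emph{Step 2: $\lambda(\tilde h)>0$ for some $\tilde h$.} Use $g=r$ in the Rayleigh quotient of \eqref{eq:L2}. It shows that $\lambda(h)>0$ whenever
\begin{equation}\label{eq:Rayleigh}
\int_0^\theta\Big[-b_1\sin^2s\cos^2s-(n+1)r\sin s+(1-p)\frac{r^2\sin^2s}h\Big]b_1r^{n-1}ds>0 .
\end{equation}
Let $\chi\geq0$ be smooth, supported in $(1,2)$, with integral $1$. Define $\tilde h$ by \eqref{eq:radial}, with
\[
b_1=\varepsilon+\varepsilon^{-2}\chi(s/\varepsilon^2),\qquad r(0)=0,\qquad z(\theta)=0 .
\]
The hypersurface is spherical near its top, and $\tilde h$ is admissible. The interval $[0,2\varepsilon^2]$ contributes $O(\varepsilon^2)$ to \eqref{eq:Rayleigh}. On $[2\varepsilon^2,\theta]$ we have $b_1=\varepsilon$, $r=1+O(\varepsilon)$, $z=O(\varepsilon)$ and $r\sin s\leq\tilde h$. By dominated convergence, the integral equals $\varepsilon(-n-p)(1-\cos\theta)+o(\varepsilon)$. This is positive for small $\varepsilon$, since $p<-n$.

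\emph{Step 3: Bifurcation.} Put $h_t=(1-t)\ell+t\tilde h$ and $f_t=h_t^{1-p}\det b[h_t]$. Let $L_t$ and $\langle\cdot,\cdot\rangle_t$ be the corresponding operator and inner product. The simple eigenvalue $\lambda(t)=\lambda(h_t)$ and a normalized eigenfunction $e_t$ depend analytically on $t$. Hence $\lambda$ changes sign at some $t_0\in(0,1)$. The kernel of $L_{t_0}$ in $\mathcal X$ is $\bbR e_{t_0}\oplus\mathcal Z$, where $\mathcal Z$ is a finite-dimensional, possibly trivial, space of smooth rotationally symmetric functions.

For $(\phi,\gamma,\zeta)\in\mathcal X\times\bbR\times\mathcal Z$ consider the system
\[
\log\frac{(h_t+\phi)^{1-p}\det b[h_t+\phi]}{f_t}=\gamma e_t+\zeta,\qquad
\langle\phi,e_t\rangle_t=\delta,\qquad\langle\phi,\mathcal Z\rangle_{t_0}=0 .
\]
By the Fredholm alternative, its linearization at $t=t_0$ and $(\phi,\gamma,\zeta)=0$ is invertible. The implicit function theorem gives a solution depending smoothly on $(t,\delta)$ near $(t_0,0)$ and vanishing for $\delta=0$. Differentiating at $\delta=0$ and pairing with $e_t$ yields $\partial_\delta\gamma(t,0)=\lambda(t)$.

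So for small $\delta>0$ the function $\gamma(\cdot,\delta)$ changes sign near $t_0$, and it vanishes at some $t$. For this $t$, the function $h=h_t+\phi$ is positive, even and strictly convex. It solves \eqref{eq:main} with $\eta=1$ and the smooth rotationally symmetric data $f=f_te^\zeta$, and is smooth by elliptic regularity. Since $\langle\phi,e_t\rangle_t\neq0$, it is not rotationally symmetric.
\end{proof}

\section{Uniqueness}\label{Sec5}

In this section $q\leq n+1$, and $f$ and all solutions are rotationally symmetric. For a solution $h$, define on $(0,\theta)$
\[
U=\log\frac rz,\qquad W=U',\qquad
\alpha=\frac{r\sin s}h=\frac{e^U\tan s}{1+e^U\tan s},\qquad
\beta=\frac{r^2}{\rho^2}=\frac{e^{2U}}{1+e^{2U}} .
\]
By \eqref{eq:radial} and \eqref{eq:main},
\begin{equation}\label{eq:W}
W=\frac{b_1h}{rz}=\eta f\sin^{n-1}s\;\frac{h^p\rho^{n+1-q}}{r^nz}>0,
\end{equation}
and
\[
\frac{r'}r=(1-\alpha)W,\qquad\frac{z'}z=-\alpha W,\qquad
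\frac{\rho'}\rho=(\beta-\alpha)W,\qquad\frac{h'}h=\frac\alpha{\sin s\cos s}-\tan s .
\]
The last identity shows that $U$ determines $h$ up to dilation. Differentiating the logarithm of \eqref{eq:W} gives
\begin{equation}\label{eq:ODE}
\frac{W'}W=\frac{f'}f+(n-1)\cot s-p\tan s+\frac{p\,\alpha}{\sin s\cos s}+\Lambda W,
\end{equation}
where $\Lambda=q\alpha+(n+1-q)\beta-n$. At the endpoints, \eqref{eq:radial} yields
\begin{equation}\label{eq:ends}
sW\to1,\ \ \Lambda\to-n\quad\text{as }s\to0;\qquad
(\theta-s)W\to1,\ \ \Lambda\to1\quad\text{as }s\to\theta .
\end{equation}

We compare solutions by means of an elementary lemma.

\begin{lemma}\label{lem:ODE}
Let $d,w\in C^1(a_0,a_1)$, where $-\infty\leq a_0<a_1\leq\infty$. Suppose that $d'$ and $w$ have the same sign at every point, and that $w\to0$ at $a_0$. Suppose also that, on $\{d>0\}$, we have $w'>0$ at each zero of $w$, and at each point sufficiently close to $a_0$ where $w\leq0$. If $d(s_0)>0$, then $d>0$ and $w>0$ on $[s_0,a_1)$.
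\end{lemma}

\begin{proof}
Let $(s_1,s_2)$ be the component of $\{d>0\}$ containing $s_0$. Once $w$ is positive in this interval, it stays positive. We claim that $w$ is positive at points arbitrarily close to $s_1$. If $s_1>a_0$, this follows from $d(s_1)=0$ and the mean value theorem. If $s_1=a_0$ and $w(s)\leq0$ for some $s$ close to $a_0$, then $w$ is negative and increasing on $(a_0,s)$, which contradicts $w\to0$. Hence $w>0$ on $(s_1,s_2)$. Then $d$ increases there, and so $s_2=a_1$.
\end{proof}

\begin{prop}\label{prop:A}
Suppose that a solution $h_*$ satisfies $qW_*\sin s\cos s+p>0$ on $(0,\theta)$. Then every rotationally symmetric solution $h$ is a dilate of $h_*$.
\end{prop}

\begin{proof}
Put $d=U-U_*$ and $w=\log(W/W_*)$. By \eqref{eq:ends}, $w\to0$ at both endpoints. By \eqref{eq:ODE},
\[
w'=(\alpha-\alpha_*)\Big(qW_*+\frac p{\sin s\cos s}\Big)+(n+1-q)(\beta-\beta_*)W_*+\Lambda(W-W_*).
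\]
The sum of the first two terms has the strict sign of $d$. Since $\Lambda<0$ near $s=0$, Lemma~\ref{lem:ODE} applies. If $d>0$ somewhere, then $d$, $w$ and $\Lambda$ are all positive near $s=\theta$. Hence $w$ is positive and increasing there, which contradicts $w\to0$. The same argument applies to $(-d,-w)$. Thus $U=U_*$.
\end{proof}

\begin{prop}\label{prop:B}
Suppose that $p>-n-1$ and that $\log f$ is concave in $t=\log\tan s$. Then any two rotationally symmetric solutions are dilates of each other.
\end{prop}

\begin{proof}
Here we compare solutions at equal values of $\alpha$, instead of equal values of $s$. Put $J=dU/dt=W\sin s\cos s>0$. Equation \eqref{eq:ODE} becomes
\[
\frac{d\log J}{dt}=\mathcal R:=\frac{d\log f}{dt}+n-(n+1+p)\sin^2s+p\alpha+\Lambda J .
\]
The variable $y=U+t$ increases from $-\infty$ to $\infty$, and
\[
\alpha=\frac1{1+e^{-y}},\qquad\beta=\frac1{1+e^{2t-2y}} .
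\]
So $\mathcal R$ is a function of $(y,t,J)$, and it is strictly decreasing in $t$. With $y$ as the independent variable,
\[
\frac{dt}{dy}=\frac1{1+J},\qquad\frac{dJ}{dy}=\mathcal H(y,t,J):=\frac{J\,\mathcal R(y,t,J)}{1+J}.
\]

Let $(t_1,J_1)$ and $(t_2,J_2)$ correspond to two solutions, and put $d=t_1-t_2$ and $w=J_2-J_1$. Then $d'$ has the sign of $w$, and on $\{d>0\}$
\[
w'>\mathcal H(y,t_2,J_2)-\mathcal H(y,t_2,J_1).
\]
As $y\to-\infty$ we have $J_i\to1$ by \eqref{eq:ends}. Moreover, the affine function $J\mapsto\mathcal R(y,t_2(y),J)$ tends to $n(1-J)$. Hence $\partial_J\mathcal H(y,t_2,J)\to-n/2$, uniformly for $J$ between $J_1$ and $J_2$. The hypotheses of Lemma~\ref{lem:ODE} are therefore satisfied.

If $d$ were positive at some point, it would increase from there on. This is impossible, because both $t_i$ tend to $\log\tan\theta$ as $y\to\infty$. Exchanging the two solutions gives $t_1\equiv t_2$, and so $U_1=U_2$.
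\end{proof}

\section{Long-Time Existence and Convergence}\label{Sec6}

Let $\|h\|_{f,p}$ be the power mean of order $p$ of $h$ with respect to the probability measure proportional to $f\,d\xi$. Let $\mathcal N_q[h]$ be the power mean of order $q$ of the radial function of $\widehat\Sigma$ over the upper hemisphere, so that $\mathcal N_q^q=2Q_q/|\bbS^n|$ for $q\neq0$. By \cite[Propositions~3.2 and~3.3]{HHY26b}, which hold for all real $p$ and $q$, the flow \eqref{eq:flow} preserves $\mathcal N_q$ and satisfies
\begin{equation}\label{eq:entropy}
\frac d{d\tau}\log\|h\|_{f,p}=-\frac1{Q_q}\int_{\cC_\theta}\frac{(\partial_\tau h)^2}h\,\rho^{q-n-1}\det b\,d\xi .
\end{equation}
Short-time existence and preservation of evenness are \cite[Proposition~5.1]{HHY26b}. Our range includes $pq<0$, so we need a $C^0$ estimate not contained in that paper.

\begin{lemma}\label{lem:C0}
Let $p\geq-n$ and $q\leq n+1$. Along an even solution of \eqref{eq:flow} we have $C^{-1}\leq h\leq\rho\leq C$, with $C$ independent of $\tau$.
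\end{lemma}

\begin{proof}
Let $K$ be the union of $\widehat\Sigma$ and its reflection in $\{z=0\}$. By \cite[Lemma~4.1]{HHY26b}, $K$ is an origin-symmetric convex body whose support function $h_K$ extends $h$. Let $a_1\leq\dots\leq a_{n+1}$ be the semi-axes of its John ellipsoid, and let $V=\prod a_i$.

Power means increase with their order. Hence $\mathcal N_{n+1}[h]\geq\mathcal N_q[h_0]$ and $\|h\|_{f,-n}\leq\|h_0\|_{f,p}$. The first inequality gives $V\geq c$. In suitable coordinates $K^\circ\subset\prod[-a_i^{-1},a_i^{-1}]$, so the second gives
\[
c\leq\int_{\bbS^n}h_K^{-n}=n\int_{K^\circ}\frac{dy}{|y|}
\leq n\int_{K^\circ}\frac{dy}{|y_1|^{2/3}|y_2|^{1/3}}\leq\frac{C\,a_1^{2/3}a_2^{1/3}}V .
\]
Since $a_1^{2/3}a_2^{1/3}\leq(a_1a_2)^{1/2}\leq V^{1/(n+1)}$, we get $V\leq C$ and $a_1a_2\leq C$. Then $a_1^2a_2\geq cV^3\geq c$ gives $a_1\geq c$, and hence $a_{n+1}\leq Va_1^{-n}\leq C$. The lemma follows from John's theorem.
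\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:unique} and~\ref{thm:flow}]
In \cite[Lemmas~4.4--4.6 and Section~5]{HHY26b}, the hypothesis $pq\geq0$ is used only through two-sided bounds for $h$ and $\rho$. From these bounds it is shown there that the flow exists for all time, that $C^{-1}I\leq b\leq CI$ and $C^{-1}\leq\eta\leq C$, that $\partial_\tau\eta$ is bounded, and that $h$ and $\partial_\tau h$ are bounded in every $C^k(\cC_\theta)$ for $\tau\geq1$. By Lemma~\ref{lem:C0}, these conclusions hold in our range.

By \eqref{eq:entropy}, $\int_1^\infty\|\partial_\tau h\|_{L^2}^2\,d\tau<\infty$. Differentiating \eqref{eq:flow} in time shows that $\partial_\tau^2h$ is bounded for $\tau\geq1$. Hence $\partial_\tau h\to0$. Every limit point of the flow is therefore an even solution of \eqref{eq:main} with $\mathcal N_q=\mathcal N_q[h_0]$. It is rotationally symmetric by Theorem~\ref{thm:sym}(i). In particular, even solutions exist.

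By Theorem~\ref{thm:sym}(i) again, it suffices to prove uniqueness among rotationally symmetric solutions. Case (a) is Proposition~\ref{prop:B}. In case (b), every solution satisfies the hypothesis of Proposition~\ref{prop:A}. In case (c), $h_*=\ell$ is a solution, because $b[\ell]=I$ and $\rho=|\xi|$ on the cap. For this solution,
\[
W_*\sin s\cos s=\frac{\ell\cos s}{\cos s-\cos\theta}=1+\frac{\cos\theta\sin^2s}{\cos s-\cos\theta}>1 .
\]
So Proposition~\ref{prop:A} applies when $q>0$ and $p\geq-q$. This proves Theorem~\ref{thm:unique}.

In these three cases, the value of $\mathcal N_q$ singles out one dilate of the solution. The flow is precompact and has a single limit point, so it converges smoothly. This proves Theorem~\ref{thm:flow}.
\end{proof}

Finally, in case (c) the quotient $\|h\|_{f,p}/\mathcal N_q[h]$ is non-increasing along the flow and tends to its value at $\ell$. This is \eqref{eq:ineq}. If equality holds, then the initial hypersurface is stationary by \eqref{eq:entropy}, and hence it is a spherical cap.

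\end{document}
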